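\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\convtv}{\xrightarrow{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Stable fragmentations near their extinction time:\\
a short proof, in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F$ be the stable fragmentation of index
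$\alpha\in[-1/2,0)$ and let $\zeta$ be its extinction time.
Goldschmidt and Haas proved that $t^{1/\alpha}F((\zeta-t)^+)$ has a
limit in distribution as $t\to0$, and obtained corresponding limits
for the interval fragmentation and for the underlying height process
near its maximum. We give a short proof of these theorems, based on
scaling and on the branching property at a single level. It does not
use Williams' decomposition. The proof gives convergence in total
variation, so the results for open sets, ranked lengths and the last
fragment follow without any continuity or tightness argument.
\end{abstract}

\noindent\emph{AMS subject classifications: 60G18, 60G52, 60J25}

\section{Introduction}

A self-similar fragmentation, in the sense of Bertoin~\cite{BertoinSSF},
describes a mass which breaks into blocks, each block evolving
independently at a speed proportional to its size to the power
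$\alpha$. When $\alpha<0$, the breaking accelerates and no block is
left after a finite time $\zeta$, the \emph{extinction time}. We are
concerned with the \emph{stable fragmentations}, whose blocks at time
$t$ are the intervals on which a normalized excursion of the
$\beta$-stable height process exceeds $t$. They are due to
Bertoin~\cite{BertoinSSF} for $\beta=2$ and to Miermont~\cite{Miermont}
for $1<\beta<2$, and have index $\alpha=1/\beta-1$.

Goldschmidt and Haas~\cite{GH1} determined what these processes look
like just before time $\zeta$. They showed that the excursion, turned
upside down and magnified around its maximum, converges in distribution
to a self-similar function $H_\infty$ on $\R$, and that the rescaled
blocks converge to the components of $\{H_\infty<1\}$. The Brownian case
was also treated by Uribe Bravo~\cite{Uribe}. The sequel~\cite{GH2} uses
Markov renewal theory to handle finite dislocation measures, which
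excludes the stable case. For $\beta<2$ we know of no proof other than
the original one.

That proof has three stages. First, $H_\infty$ is assembled from Poisson
measures, using the Williams decomposition of the exploration process
established by Abraham and Delmas~\cite{AD}. Next, the excursion is shown
to converge for the topology of uniform convergence on compacts. Finally,
since level sets are not continuous in this topology, the passage to the
fragmentation requires a continuity criterion, regularity properties of
$H_\infty$ at level $1$, and a tightness estimate for distant blocks
\cite[Sections 5.1 and 7]{GH1}.

Here we replace the first stage by one lemma on the tallest excursion
above a level (Lemma~\ref{lem:top}), and we dispense with the third. The
lemma says that the top of an excursion of given height is again an
excursion of given height, so that $H_\infty$ exists as a projective
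limit. It also says that the length of the rest of the excursion is
independent of the top and \emph{has a density}. A small translation
moves a density very little in $L^1$. Consequently, fixing the total
length has almost no effect, in total variation, on the path near the
maximum. Convergence in total variation then passes through every
measurable map.

Several ingredients come from earlier work. The plan of exchanging the
conditioning on length for a conditioning on height, and then showing
that the length is asymptotically independent of the path near the
maximum, is that of \cite[Lemmas 5.9 and 6.3]{GH1}, where the
independence is obtained in the weak sense. We write the exchange as a
stable version of the agreement formula for Bessel bridges; see Pitman
and Yor~\cite{PY}. Isolating the tallest excursion by Palm's formula, and
the identity \eqref{eq:q} below, are steps in the proof of Abraham and
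Delmas \cite[Section 3]{AD}. A counterpart of Lemma~\ref{lem:top}(i) for
finite dislocation measures is \cite[Lemma 3.5]{GH2}. We prove everything
we need from this list.

The results are stated in Section~\ref{sec:results}, and the standard
facts on which we rely are listed in Section~\ref{sec:background}. We
construct $H_\infty$ in Section~\ref{sec:limit}, prove the convergence of
the height process in Section~\ref{sec:conv}, and read off the behavior
of the fragmentation in Section~\ref{sec:frag}. We do not revisit the
complementary results of \cite{GH1}, namely the tail bounds and integral
equation for the limit law of the last fragment, and the almost sure
logarithmic asymptotics.

\section{Stable fragmentations}
\label{sec:results}

Fix $\beta\in(1,2]$ and put
\[
\alpha=\frac1\beta-1,\qquad \gamma=-\frac1\alpha=\frac{\beta}{\beta-1}.
\]
Let $\e$ be an excursion of length $1$ of the $\beta$-stable height
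process, extended by $0$ outside $[0,1]$. It reaches its maximum $\zeta$
at a single point $x_*$. The interval fragmentation is
$O(t)=\{x:\e(x)>t\}$, and the ranked fragmentation $F(t)$ lists the
lengths of the components of $O(t)$ in decreasing order. For $t<\zeta$,
the last fragment $F_*(t)$ is the length of the component containing
$x_*$. Set
\[
Z_t(x)=t^{-1}\bigl(\zeta-\e(x_*+t^{\gamma}x)\bigr),\qquad x\in\R,\ t>0.
\]

We write $\dtv(X,Y)$ for the supremum of $|\E{G(X)}-\E{G(Y)}|$ over
measurable functions $G$ with values in $[0,1]$, and $\convtv$ for
convergence in this distance. Spaces of continuous functions carry the
topology of uniform convergence on compacts and its Borel $\sigma$-field.

\begin{theorem}[Height process]\label{thm:main}
There is a random continuous function $H_\infty:\R\to\R^+$ with the
following properties.
\begin{itemize}
\item[(i)] Almost surely, $H_\infty(0)=0$, $H_\infty(x)>0$ for all
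$x\neq0$, and $H_\infty(x)\to\infty$ as $|x|\to\infty$.
\item[(ii)] For every $c>0$, the processes
$(c^{-1}H_\infty(c^\gamma x),x\in\R)$ and $(H_\infty(-x),x\in\R)$ have
the law of $H_\infty$.
\item[(iii)] For every $K>0$, as random functions on the whole of $\R$,
\[
Z_t\wedge K\convtv H_\infty\wedge K\quad\text{as }t\to0.
\]
\end{itemize}
\end{theorem}

By (i), the open set $O_\infty=\{x\in\R:H_\infty(x)<1\}$ is non-empty and
bounded. The ranked sequence $F_\infty$ of the lengths of its components
therefore lies in $\ell^1$. As in \cite{GH1}, we use the $\ell^1$
distance for sequences, and we topologize bounded open sets by
identifying $U$ with the function $\mathrm{dist}(\cdot,U^{\mathrm c})$.

\begin{corollary}[Behavior near the extinction time]\label{cor:main}
As $t\to0$, the following hold.
\begin{itemize}
\item[(i)] $Z_t|_{[-n,n]}\convtv H_\infty|_{[-n,n]}$ for every $n$. In
particular, $Z_t$ converges in distribution to $H_\infty$ for uniform
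convergence on compacts.
\item[(ii)] $t^{1/\alpha}\bigl(O((\zeta-t)^+)-x_*\bigr)\convtv O_\infty$.
\item[(iii)] $t^{1/\alpha}F((\zeta-t)^+)\convtv F_\infty$.
\item[(iv)] $t\bigl(F_*((\zeta-t)^+)\bigr)^\alpha\convtv\zeta_*$, where,
for every measurable $g\geq0$,
\[
\E{g(\zeta_*)}=
\frac{\E{\zeta^{-1/\alpha-1}g(\zeta)}}{\E{\zeta^{-1/\alpha-1}}}.
\]
\end{itemize}
\end{corollary}

Convergence in total variation implies convergence in distribution. These
statements thus contain Theorems 4.1 and 4.2 and Corollary 4.3 of
\cite{GH1}, together with the limit theorem in Corollary 4.4 of that
paper.

\section{Technical background}
\label{sec:background}

\subsection{Height processes}

An \emph{excursion} is a continuous function $f:\R\to\R^+$ such that
$\{f>0\}=(0,\sigma)$ for some $\sigma=\sigma(f)\in(0,\infty)$. Its
maximum is denoted by $f_{\max}$. For $c>0$ and any function $f$ on $\R$,
put
\[
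S_cf(x)=c^{-1}f(c^\gamma x).
\]
Thus $S_c$ divides heights by $c$ and lengths by $c^\gamma$, and
$S_cS_{c'}=S_{cc'}$.

Let $\N$ be the excursion measure of the height process $H$ with
branching mechanism $\lambda^\beta$, as constructed in \cite{LGLJ,DLG02}.
We use the following basic properties.

\medskip
\noindent\textbf{Scaling} (\cite[Corollary 1.4.2 and Section 3.3]{DLG02},
\cite[Chapter VII]{BertoinLevy}). The image of $\N$ under $S_c$ is
$c^{1-\gamma}\N$, and
\begin{equation}\label{eq:tails}
v(m):=\N(H_{\max}>m)=\bigl((\beta-1)m\bigr)^{1-\gamma},\qquad
\N(\sigma>x)=\frac{x^{-1/\beta}}{\Gamma(1-1/\beta)}.
\end{equation}

\noindent\textbf{Time reversal} (\cite[Corollary 3.1.6]{DLG02}). The
measure $\N$ is invariant under $H\mapsto H(\sigma-\cdot)$.

\medskip
\noindent\textbf{Branching} (\cite[Proposition 1.3.1]{DLG02},
\cite[Section 3]{DLG05}). Under $\N(\cdot\mid H_{\max}>1)$, let $L$ be
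the total local time of $H$ at level $1$, and let
$A=\int_0^\sigma\I{H(x)\leq1}\dd x$. Both are determined by the part of
the path below level $1$. Given $(A,L)$, the excursions of $H$ above
level $1$ form a Poisson point measure of intensity $L\N$. Note that
$L>0$ almost surely, since there is at least one such excursion.

\medskip
The maximum of $H$ is well known to be attained at a single point,
$\N$-almost everywhere. Indeed, by branching and scaling, the excursions
above any rational level have distinct heights, so the maximizers form an
interval. This interval is a point because the occupation measure of $H$
has a density \cite[Proposition 1.3.3]{DLG02}.

The conditioned versions of $\N$ are defined by scaling, as usual. If
$G\geq0$ is invariant under every $S_c$, then
$\N[G\I{H_{\max}>m}]=m^{1-\gamma}\N[G\I{H_{\max}>1}]$. Hence, writing
$\N_m$ for the law of $S_{H_{\max}/m}H$ under $\N(\cdot\mid H_{\max}>1)$,
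we have
\begin{equation}\label{eq:disint}
\N=\int_0^\infty\N_m\,|v'(m)|\,\dd m.
\end{equation}
In other words, $\N_m=\N(\cdot\mid H_{\max}=m)$. In the same way, the law
$\N(\cdot\mid\sigma=1)$ of $\e$ is that of $S_{\sigma^{1/\gamma}}H$ under
$\N(\cdot\mid\sigma>1)$.

\subsection{Excursions seen from their maximum}

Let $\mathcal W$ be the Borel set of continuous functions $w:\R\to\R^+$
which vanish at $0$ and nowhere else. To an excursion $f$ with a unique
maximizer $x_f$ we associate
\[
\bar f=f_{\max}-f(x_f+\cdot)\in\mathcal W.
\]
This operation commutes with $S_c$, and $Z_t=S_t\bar\e$. Let $\Q_m$ be
the law of $\bar H$ under $\N_m$. Then $S_c$ maps $\Q_{cm}$ to $\Q_m$.

For $w\in\mathcal W$ and $r>0$, let $I_r=I_r(w)$ be the component of
$\{w<r\}$ containing $0$, and set
\[
\eta_r=|I_r|,\qquad J_r=\inf_{x\notin I_r}w(x),\qquad
w^{(r)}(x)=\begin{cases}w(x),&x\in I_r,\\ r,&x\notin I_r.\end{cases}
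\]
We have $J_r\leq r$ whenever $I_r$ is bounded. Moreover,
\begin{equation}\label{eq:trunc}
(w^{(m)})^{(r)}=w^{(r)}\quad\text{for }r\leq m,\qquad
(S_cw)^{(r)}=S_c(w^{(cr)}).
\end{equation}

\section{Construction of the limit}
\label{sec:limit}

The next lemma contains all that we need to extract from the branching
property.

\begin{lemma}\label{lem:top}
Let $0<r<m$, and let $w$ have law $\Q_m$. Then
\begin{itemize}
\item[(i)] $w^{(r)}$ has law $\Q_r$;
\item[(ii)] $\eta_m-\eta_r$ is independent of $w^{(r)}$ and has a density;
\item[(iii)] $\displaystyle
\Q_m(J_r\geq u)=\left(\frac{1-u/r}{1-u/m}\right)^{\gamma}$ for $0<u<r$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, the validity of each assertion depends only on the ratio
$r/m$. We first prove the lemma for almost every ratio.

Work under $\mathbb P=\N(\cdot\mid H_{\max}>1)$. Let $f$ be the tallest
excursion above level $1$, let $R=H_{\max}-1$ be its height, and let
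$\Pi$ be the collection of the other excursions above that level. For
$w=\bar H$, the definitions give
\begin{equation}\label{eq:dictionary}
w^{(R)}=\bar f,\qquad
\eta_{1+R}-\eta_R=A+\sum_{g\in\Pi}\sigma(g),\qquad
J_R=R-\sup_{g\in\Pi}g_{\max}.
\end{equation}
By the branching property, Palm's formula and \eqref{eq:disint},
\begin{itemize}
\item given $(A,L)$, the variable $R$ has density $L|v'(r)|e^{-Lv(r)}$;
\item given $(A,L)$ and $R=r$, the excursion $f$ has law $\N_r$, and
$\Pi$ is an independent Poisson point measure of intensity
$L\N(\cdot\,,H_{\max}<r)$.
\end{itemize}
On the other hand, by \eqref{eq:disint}, the law of $w$ given $R=r$ is
$\Q_{1+r}$ for almost every $r$. Fix such an $r$ and put $m=1+r$. The
conditional law of $f$ does not depend on $(A,L,\Pi)$, so
\eqref{eq:dictionary} gives (i) and the independence in (ii).

To obtain the density, we use a classical argument for infinitely
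divisible laws (cf.\ \cite{Tucker}). Given also $(A,L)$, the lengths
$\sigma(g)$, $g\in\Pi$, form a Poisson measure of intensity
$\mu=L\N(\sigma\in\cdot\,,H_{\max}<r)$. By \eqref{eq:tails}, $\mu$ is
absolutely continuous and has infinite mass. The lengths exceeding
$\varepsilon$ are a Poisson number of independent variables with a
density, and are independent of the smaller lengths. Hence
$A+\sum_{g\in\Pi}\sigma(g)$ falls in a given Lebesgue-null set with
conditional probability at most $e^{-\mu((\varepsilon,\infty))}$. Letting
$\varepsilon\to0$ completes the proof of (ii).

For (iii), consider the continuous function $q(s)=\E{Le^{-Lv(s)}}$,
$s>0$. The density of $R$ at $s$ is $|v'(s)|q(s)$, and it is also
$|v'(1+s)|/v(1)$. Therefore
\begin{equation}\label{eq:q}
q(s)=\frac1{v(1)}\left(\frac{s}{1+s}\right)^\gamma .
\end{equation}
By \eqref{eq:dictionary}, $J_r\geq u$ means that no excursion of $\Pi$
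has height in $(r-u,r)$. So
\[
\Q_m(J_r\geq u)
=\frac{\E{Le^{-Lv(r)}e^{-L(v(r-u)-v(r))}}}{q(r)}
=\frac{q(r-u)}{q(r)}
=\left(\frac{1-u/r}{1-u/m}\right)^{\gamma}.
\]

Now let $r<m$ be arbitrary. We can choose $s\in(r,m)$ such that the lemma
holds for both $r/s$ and $s/m$, since almost every $s$ will do. Then (i)
follows from \eqref{eq:trunc}. Under $\Q_m$, the variable $\eta_m-\eta_s$
has a density and is independent of $w^{(s)}$, which determines the
independent pair $(\eta_s-\eta_r,w^{(r)})$. This gives (ii). Finally,
$J_r(w)\leq J_r(w^{(s)})$ for every $s\in(r,m)$, so (i) shows that
$\Q_m(J_r\geq u)$ is non-increasing in $m\in(r,\infty)$. It agrees with
the continuous function in (iii) for almost every $m$, and hence for
every $m$.
\end{proof}

\begin{proposition}\label{prop:limit}
There is a random element $H_\infty$ of $\mathcal W$, unique in law, such
that $H_\infty^{(m)}$ has law $\Q_m$ for every $m>0$. It satisfies (i)
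and (ii) of Theorem~\ref{thm:main}, and
\begin{equation}\label{eq:J}
\Prob{J_r(H_\infty)\geq u}=(1-u/r)^\gamma,\qquad 0<u<r.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:top}(i) and Kolmogorov's extension theorem, there are
random functions $W_n$ of law $\Q_n$, $n\geq1$, with $W_{n+1}^{(n)}=W_n$.
The bounded intervals $I_n(W_n)$ increase with $n$. Since $I_n(W_n)$ has
the law of $n^\gamma I_1(W_1)$, their union is almost surely $\R$. Define
$H_\infty=W_n$ on $I_n(W_n)$. Then $H_\infty\in\mathcal W$ and
$H_\infty^{(n)}=W_n$, so $H_\infty^{(m)}$ has law $\Q_m$ for all $m$ by
Lemma~\ref{lem:top}(i). This property determines the law of $H_\infty$,
because $w^{(m)}\to w$ uniformly on compacts as $m\to\infty$, for every
$w\in\mathcal W$.

The process $S_cH_\infty$ has the same property by \eqref{eq:trunc}, and
so does $H_\infty(-\,\cdot)$ by time reversal. This proves
Theorem~\ref{thm:main}(ii).

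For $m>r$, $J_r(H_\infty^{(m)})$ is the infimum of $H_\infty$ over
$I_m\setminus I_r$, which decreases to $J_r(H_\infty)$ as $m\to\infty$.
Thus \eqref{eq:J} follows from Lemma~\ref{lem:top}(iii). By \eqref{eq:J},
the non-decreasing function $r\mapsto J_r(H_\infty)$ tends to infinity
almost surely. Each $I_r$ is bounded, so $H_\infty(x)\to\infty$ as
$|x|\to\infty$.
\end{proof}

\noindent\textbf{Remark 1.} In \cite[Section 5.3]{GH1}, the limit is
defined by a Poissonian construction. The theorem of Abraham and
Delmas~\cite{AD}, in the form given in \cite[Theorem 6.2]{GH1}, states
that the truncation at level $m$ of the process so constructed has law
$\Q_m$. By uniqueness, the two definitions agree. We make no use of this
representation.

\medskip
\noindent\textbf{Remark 2.} For $\beta=2$, the two sides of
$H_\infty/\sqrt2$ are known to be independent three-dimensional Bessel
processes (see \cite[Section 3]{GH1}). The independence in
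Lemma~\ref{lem:top}(ii) is then the strong Markov property at first
passage times. Formula (iii) is the square of the probability that such a
process, started from $r$, reaches $m$ before $u$.

\section{Convergence of the height process}
\label{sec:conv}

From now on we write $W=H_\infty$, and $I_r$, $\eta_r$ and $J_r$ refer to
$W$. We begin by expressing the normalized excursion in terms of $W$. Put
\[
D(y)=\kappa y^{1/\beta},\qquad\text{where }\kappa=v(1)/\N(\sigma>1).
\]

\begin{lemma}\label{lem:agree}
For every measurable $G:\mathcal W\to\R^+$,
\[
\E{G(\bar\e)}=\E{D(\eta_1)\,G\bigl(S_{\eta_1^{1/\gamma}}W^{(1)}\bigr)}.
\]
In particular, $\E{D(\eta_1)}=1$.
\end{lemma}

\begin{proof}
The functional $\tilde G(H)=G(S_{\sigma^{1/\gamma}}\bar H)$ is invariant
under every $S_c$. By \eqref{eq:disint}, scaling and Fubini's theorem,
\[
\N(\sigma>1)\,\E{G(\bar\e)}
=\N\bigl[\tilde G\,\I{\sigma>1}\bigr]
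=\int_0^\infty\N_1\bigl[\tilde G\,\I{m^\gamma\sigma>1}\bigr]|v'(m)|\,\dd m
=\N_1\bigl[\tilde G\,v(\sigma^{-1/\gamma})\bigr].
\]
Now $v(\sigma^{-1/\gamma})=v(1)\sigma^{1/\beta}$, and $(\bar H,\sigma)$
under $\N_1$ has the law of $(W^{(1)},\eta_1)$.
\end{proof}

Thus $\bar\e$ is obtained from $W^{(1)}$ by a weight and a dilation, both
of which depend only on $\eta_1$. Neither would change the law of $W$ if
$\eta_1$ were independent of $W$. The next lemma says that this is almost
the case near the origin. Let $W'$ be an independent copy of $W$, and put
$\eta'_r=\eta_r(W')$.

\begin{lemma}\label{lem:indep}
As $r\to0$,
\[
\delta_r:=\dtv\bigl((W^{(r)},\eta_1),(W^{(r)},\eta_1')\bigr)\to0.
\]
\end{lemma}

\begin{proof}
For $r<1$, let $B_r=\eta_1-\eta_r$ and $\Delta_r(y)=\dtv(B_r,B_r+y)$. By
Lemma~\ref{lem:top}(ii), the conditional laws of $\eta_1$ and $\eta_1'$
given $(W^{(r)},\eta_r')$ are the translates of the law of $B_r$ by
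$\eta_r$ and $\eta_r'$ respectively. Hence
$\delta_r\leq\E{\Delta_r(\eta_r-\eta_r')}$.

For $r<1/2$, the variable $B_r$ is the sum of $B_{1/2}$ and the
independent variable $\eta_{1/2}-\eta_r$, so $\Delta_r\leq\Delta_{1/2}$.
By self-similarity, it follows that
\[
\delta_r\leq\E{\Delta_{1/2}\bigl(r^\gamma(\eta_1-\eta_1')\bigr)}.
\]
Since $B_{1/2}$ has a density and translation is continuous in $L^1(\R)$,
we have $\Delta_{1/2}(y)\to0$ as $y\to0$. We conclude by bounded
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only (iii) remains. Fix $K>0$ and a measurable $G:\mathcal W\to[0,1]$,
and define
\[
\Psi_t(w,y)=D(y)\,G\bigl((S_{ty^{1/\gamma}}w)\wedge K\bigr),
\qquad w\in\mathcal W,\ y>0.
\]
Then
\begin{equation}\label{eq:two}
\E{G(Z_t\wedge K)}=\E{\Psi_t(W^{(1)},\eta_1)},\qquad
\E{G(W\wedge K)}=\E{\Psi_t(W,\eta_1')}.
\end{equation}
The first identity is Lemma~\ref{lem:agree}. The second holds because $W$
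is self-similar and independent of $\eta_1'$, and $\E{D(\eta_1')}=1$.

Let $0<r<1$. The functions $W$, $W^{(1)}$ and $W^{(r)}$ agree on $I_r$,
and all three are at least $J_r$ outside $I_r$. Now $\Psi_t(w,y)$ depends
on $w$ only through $w\wedge(Kty^{1/\gamma})$, so it takes the same value
at these three functions when $Kty^{1/\gamma}\leq J_r$. Replacing
$W^{(1)}$ and $W$ by $W^{(r)}$ on the right-hand sides of \eqref{eq:two}
therefore causes a total error of at most
\[
\varepsilon(t,r)=\E{D(\eta_1)\I{Kt\eta_1^{1/\gamma}>J_r}}
+\E{D(\eta_1')\I{Kt(\eta_1')^{1/\gamma}>J_r}}.
\]
Next, for $M>0$, writing $D=(D\wedge M)+(D-M)^+$ gives
\[
\Bigl|\E{\Psi_t(W^{(r)},\eta_1)}-\E{\Psi_t(W^{(r)},\eta_1')}\Bigr|
\leq M\delta_r+\E{(D(\eta_1)-M)^+}.
\]
These bounds do not involve $G$, and so
\[
\dtv(Z_t\wedge K,W\wedge K)
\leq\varepsilon(t,r)+M\delta_r+\E{(D(\eta_1)-M)^+}.
\]
By \eqref{eq:J}, $J_r>0$ almost surely, so the first term tends to $0$ as
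$t\to0$ by dominated convergence. The second tends to $0$ as $r\to0$ by
Lemma~\ref{lem:indep}. The third tends to $0$ as $M\to\infty$, since
$D(\eta_1)$ is integrable. Taking the limits in this order proves (iii).
\end{proof}

\section{Open sets, ranked lengths and the last fragment}
\label{sec:frag}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The event $\{\max_{[-n,n]}w<K\}$ is determined by $w\wedge K$, and on
this event $w=w\wedge K$ throughout $[-n,n]$. Hence
\[
\dtv\bigl(Z_t|_{[-n,n]},W|_{[-n,n]}\bigr)
\leq2\,\dtv(Z_t\wedge K,W\wedge K)+2\,\Prob{\max_{[-n,n]}W\geq K}.
\]
Let $t\to0$ and then $K\to\infty$.

(ii) and (iii) On the event $\{t\leq\zeta\}$, whose probability tends to
$1$, we have
\[
t^{1/\alpha}\bigl(O((\zeta-t)^+)-x_*\bigr)=\{x\in\R:Z_t(x)<1\}.
\]
The set $\{w<1\}$ and the ranked lengths of its components are functions
of $w\wedge1$. They are measurable, since the end-points of the component
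containing any given rational number are measurable in $w$. A measurable
map cannot increase $\dtv$, so both assertions follow from
Theorem~\ref{thm:main}(iii) with $K=1$.

(iv) On the same event, $t^{1/\alpha}F_*((\zeta-t)^+)=\eta_1(Z_t\wedge1)$.
The convergence therefore holds with $\zeta_*=\eta_1^\alpha$. To identify
this law, note that the supremum of $\bar\e$ is $\zeta$, while that of
$S_{\eta_1^{1/\gamma}}W^{(1)}$ is $\eta_1^\alpha$. Since
$\alpha(\gamma-1)=-1/\beta$, Lemma~\ref{lem:agree} gives
\[
\E{\zeta^{\gamma-1}g(\zeta)}=\kappa\,\E{g(\eta_1^\alpha)}
\]
for every measurable $g\geq0$. Taking $g=1$ shows that
$\kappa=\E{\zeta^{\gamma-1}}$, and the stated formula follows.
\end{proof}

\end{document}
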